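# Linewidth of the coherence peaks of two-dimensional lattice bosons without a condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narrow lines in the single-particle spectrum of bosons in an optical lattice are often read as evidence of a condensate. Zaleski and Kopeć found, in a quantum rotor approximation, that a remnant of such a line survives in two dimensions at $T>0$, where no condensate exists. Here we prove this for the Bose-Hubbard Hamiltonian itself and bound the width of the remnant. We take the filling $\nu$ large at fixed $U\nu$, allow temperatures up to $\nu^{1-\delta_0}$ in units of the hopping, and obtain estimates that are uniform in the volume. For almost every $U\nu$ and every $\delta>0$, both spectral branches keep their full Bogoliubov weights within a distance $(T/\nu)^{1-\delta}$ of the Bogoliubov frequencies. Beyond this distance the weight in the wings is asymptotically that of a Lorentzian with the Landau-Beliaev width.

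## I. Introduction

The excitations of cold bosons in optical lattices can be resolved in both momentum and energy [1]. It is therefore important to know what a narrow spectral line says about the state of the gas. Kato et al. showed that sharp time-of-flight peaks do not require superfluidity [2]. Zaleski and Kopeć asked the same question about the spectral function [3]. On the square lattice they found a remnant of the coherence peak at $T>0$, although condensation is then impossible [4]. Their calculation factorizes the Green function and treats the phase in a spherical approximation, so it does not control the weight or the width of the remnant.

Other treatments of thermal spectra are also approximate. They include auxiliary-field simulations [5], the density-phase theory of quasi-condensates [6], and golden-rule calculations of the damping on lattices [7] and in two dimensions [8]. Dereziński and Pettinari recently analyzed the damping in the lowest order of perturbation theory, with the condensate replaced by a number [9]. In two dimensions Bogoliubov theory has given a rigorous upper bound on the free energy [10]. Equilibrium correlations at kinetic times have been studied rigorously for a classical lattice field in four or more dimensions [11] and for fermions [12]. Neither of those systems has a gapless phase mode.

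In this paper we determine the remnant for the exact model at large filling $\nu$. Let $E_k$ and $Z^\pm_k$ be the Bogoliubov energies and weights, and let $\Gamma_k/\nu$ be the golden-rule half-width, which is at most of order $T/\nu$. After a smooth average over momenta we prove two statements.

- A window of half-width $(T/\nu)^{1-\delta}$ around $\pm E_k$ contains asymptotically all of the weight $Z_k^\pm$.
- The part of the line farther than $\gamma$ from its center has weight $2Z^\pm_k\Gamma_k/(\pi\nu\gamma)$ to leading order, throughout the range $(T/\nu)^{1-\delta}\le\gamma\le(T/\nu)^\delta$.

No clustering or ordering property of the Gibbs state is assumed.

The proof borrows several ideas. We use the diamagnetism of bosons [13], and an integration by parts modeled on the low-temperature expansion of the plane rotator [14]. The Wick hierarchy and its square summability follow Ref. [15]. Dyadic decomposition by distance from the energy shell, and a resolution that changes with the order of the expansion, are familiar from Refs. [16]. Two problems are specific to our setting. There is no condensate to expand around, and the two-phonon density of states is unbounded.

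Section II introduces the model and Section III the spectral function. Section IV establishes the static properties of the density and the phase, and Section V treats their time evolution. The main theorem is stated and proved in Section VI. Section VII summarizes the results and their limits.

## II. Model and Method

### A. Hamiltonian

We work on a periodic $L\times L$ lattice with oriented bonds $e=(x,y)$, and set the hopping and $k_B$ equal to one. We take the on-site energy $\frac U2n^2-\bar\mu n$ with $U=g/\nu$ and $\bar\mu=g-4$. Up to a constant, the grand-canonical Bose-Hubbard Hamiltonian is then

$$H=\sum_{e}(a_y-a_x)^\dagger(a_y-a_x)+\frac g{2\nu}\sum_x(n_x-\nu)^2.\tag{1}$$

Fix $g,T_0,\delta_0>0$. Throughout, $\nu$ is large and

$$T_0\le T=1/\beta\le\nu^{1-\delta_0},\qquad L\ge e^\nu,\qquad\lambda=\sqrt{T/\nu}.\tag{2}$$

The notations $A\lesssim B$ and $A=O(B)$ mean $|A|\le C(\ln\nu)^CB$. Constants $C$ never depend on $\nu$, $T$, $L$ or lattice positions. In particular, the limit $L\to\infty$ may be taken first.

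In that limit there is no condensate, by the usual entropy argument [4]. A logarithmic phase twist, equal to $\pi$ at the origin and zero at $x$, reverses the sign of $\langle a_0^\dagger a_x\rangle$. It costs relative entropy at most $C\beta\nu/\ln|x|$. Pinsker's inequality and the moment bounds of Lemma 1 give $\langle a_0^\dagger a_x\rangle\to0$ as $|x|\to\infty$, uniformly in $L$.

### B. Thermal state

We represent the Gibbs state $\varrho$ by the Hilbert-Schmidt vector $\Omega=\varrho^{1/2}$, and put $\mathcal L=[H,\cdot\,]$ and $\mathcal D=i\mathcal L$. The Kubo-Martin-Schwinger identity reads

$$(A\Omega,e^{-\beta\mathcal L}B\Omega)=\langle BA^\dagger\rangle.\tag{3}$$

If $H'$ is obtained from $H$ by attaching arbitrary Peierls phases to the bonds, then

$$\operatorname{Tr}e^{-\beta H'}\le\operatorname{Tr}e^{-\beta H}.\tag{4}$$

This holds because every term of the hopping expansion of the right side is nonnegative in the occupation basis.

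## III. Single-particle spectral function

The spectral function is the signed measure defined by

$$\langle[a_k(t),a_k^\dagger]\rangle=\int e^{-i\omega t}A(k,d\omega).\tag{5}$$

By Eq. (3), it equals $1-e^{-\beta\omega}$ times the spectral measure of $\mathcal L$ in $a_k^\dagger\Omega$.

We compare it with the Bogoliubov quantities

$$\varepsilon_k=4-2\cos k^1-2\cos k^2,\qquad E_k=\sqrt{\varepsilon_k(\varepsilon_k+2g)},\qquad s_k=\sqrt{\varepsilon_k/E_k},$$

$$z_\sigma=\tfrac12(s_k+\sigma/s_k),\qquad Z_k^\sigma=\sigma z_\sigma^2=\frac12+\sigma\frac{\varepsilon_k+g}{2E_k},\qquad\sigma=\pm.\tag{6}$$

A mode $\xi=(k,\sigma)$ has frequency $\omega_\xi=\sigma E_k$ and thermal factor $N_\xi=|1-e^{-\beta\omega_\xi}|^{-1}$. We write $-\xi=(-k,-\sigma)$. For three modes with zero total momentum let

$$V(\xi_1,\xi_2,\xi_3)=-\frac14\sum_{\rm cyclic}(\varepsilon_2+\varepsilon_3-\varepsilon_1)\,s_1\Big(s_2s_3+\frac{\sigma_2\sigma_3}{s_2s_3}\Big).\tag{7}$$

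Since $|\varepsilon_2+\varepsilon_3-\varepsilon_1|\le C|k_2||k_3|$, we have $V^2\le C|k_1||k_2||k_3|$.

With $k''=k-k'$ and the detuning $D=\omega_{\xi'}+\omega_{\xi''}-\omega_\xi$, the golden-rule rate is

$$\Gamma_k=\frac\pi2\sum_{\sigma',\sigma''}\int dk'\;V(-\xi,\xi',\xi'')^2\,\frac{N_{\xi'}N_{\xi''}}{N_\xi}\,\delta(D).\tag{8}$$

Momentum integrals are normalized to unit volume. The rate does not depend on $\sigma$. The terms with $\sigma'=\sigma''$ are Beliaev processes and the others are Landau processes. We write $\Gamma_\xi(t)$ for the same expression with $\delta(D)$ replaced by $|\int_0^te^{iDs}ds|^2/2\pi t$.

Call $k\ne0$ *regular* if $|\nabla E_k|\ne\sqrt{2g}$ and if $\nabla_{k'}D\neq0$ at every zero of $D$ with $k',k''\ne0$.

## IV. Density and phase variables

### A. Local fluctuations

We call the operators

$$p_x=\frac{n_x-\nu}{\lambda\nu},\qquad u_x=\frac{a_x}{\sqrt\nu},\qquad d_e=\frac{a_y-a_x}{\sqrt T}$$

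and their adjoints the *generators*. Then $\beta H=\sum d_e^\dagger d_e+\frac g2\sum p_x^2$. We have $[H,a_x]=\Delta a_x-g(\lambda p_x+1/2\nu)a_x$, where $\Delta$ is the lattice Laplacian. Hence the commutator of $H$ with a generator is a polynomial in the generators, of degree at most two and with bounded coefficients.

**Lemma 1.** *Every product $X$ of a fixed number of generators satisfies $\|X\Omega\|\lesssim1$.*

*Proof. Step 1: a crude bound.* Equation (3) and $\beta\omega\ge1-e^{-\beta\omega}$ give $\beta\langle X^\dagger[H,X]\rangle\ge\langle[X^\dagger,X]\rangle$. Take $X=a_x^l$. The interaction contributes $-(gl/\nu)\langle a^{\dagger\,l+1}a^{l+1}\rangle$ to $\langle X^\dagger[H,X]\rangle$. The other terms are at most $C\langle1+n^l\rangle$, by Hölder's inequality and translation invariance. Therefore

$$\langle n^{l+1}\rangle\le C\nu\,\langle 1+n^l+T(1+n^{l-1})\rangle .$$

By induction $\langle n^l\rangle\le C\nu^l$, and so $\|X\Omega\|\le C\nu^C$ for every product $X$.

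*Step 2: local energy in another state.* Let $\varrho'$ be a state with finite moments, and let $H_Q$ be the part of $H$ inside an $\ell\times\ell$ square $Q$. For a large fixed $\ell$ we claim

$$\mathfrak e:=\max_Q\beta\operatorname{Tr}\varrho'H_Q\le C\,[\ln\nu+S(\varrho'|\varrho)].\tag{9}$$

Take a maximizing $Q$ and the concentric square $B$ of side $3\ell$. Choose $0\le\zeta_x\le1$ vanishing on $Q$, equal to one near the edge of $B$, and with $|\Delta\zeta|\le C\ell^{-2}$.

Measure $B$ in coherent states, with outcome $\alpha$, and write $|\alpha_x|=\sqrt\nu+b_x$. Then prepare $B$ in the coherent state with the same phases and with moduli $\sqrt\nu+\zeta_xb_x$. Finally, cancel the phase differences inside $B$ by Peierls phases.

By Eq. (4) and the Gibbs variational principle, the resulting free energy is at least that of $\varrho$. Measuring $B$ cannot lower the entropy of the exterior conditioned on $B$ [17]. The mean loss of entropy is thus at most $S(\varrho'_B)\le C_\ell\ln[\nu(1+\mathfrak e)]$. So the mean energy removed is at most $T[S(\varrho'|\varrho)+S(\varrho'_B)]$.

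For a lower bound, let $\mathcal E(\alpha)$ be Eq. (1) with $a$ replaced by $\alpha$. Its on-site term is at least $gb_x^2/2$, and it decreases when $b_x$ moves toward zero. Moreover $|\nabla b|\le|\nabla\alpha|$ and

$$\sum_e(\nabla(\zeta b))^2=\sum_e\zeta_x\zeta_y(\nabla b)^2-\sum_x\zeta_xb_x^2\,\Delta\zeta_x .$$

The operation therefore lowers $\mathcal E$ by at least $\mathcal E_Q-C\ell^{-2}\mathcal E_B$. Passing between operators and coherent-state symbols changes mean energies by at most $C_\ell(1+\lambda\mathfrak e)$. The mean hopping across the edge of $B$ is unchanged. The mean energy removed is thus at least $T\mathfrak e(1-C\ell^{-2})-C_\ell(1+\lambda\mathfrak e)$. Comparing the two bounds proves Eq. (9).

*Step 3: induction on the degree.* Put $c=\langle X^\dagger X\rangle$ and $\varrho'=X\varrho X^\dagger/c$. The state $\varrho''=\Omega X^\dagger X\Omega/c$ has the same entropy as $\varrho'$. Using $S(\varrho''|\varrho)\le\ln\operatorname{Tr}(\varrho''^2\varrho^{-1})$ [17], we obtain

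$$S(\varrho'|\varrho)\le\ln\frac{\langle(X^\dagger X)^2\rangle}{c^2}+\frac\beta c\langle X^\dagger[H,X]\rangle .$$

Let $M_l\ge1$ be the maximum of $\|X\Omega\|$ over products of degree at most $l$. Each generator $G$ satisfies $\operatorname{Tr}\varrho'G^\dagger G\le C(1+\mathfrak e)$. Steps 1 and 2, with $c\ln(1/c)\le1$, give

$$M_{l+1}^2\le C(M_l^2\ln\nu+M_lM_{l+1}).$$

The lemma follows. ∎

### B. Rotor representation

Embed each site in $L^2(S^1)$, with $n=-i\partial_\theta$ and $a=e^{-i\theta}\sqrt{\max(n,0)}$. The physical subspace $n_x\ge0$ reduces $H$. Let

$$q_e=\lambda^{-1}\mathfrak s(\theta_y-\theta_x),$$

where $\mathfrak s$ is smooth, odd, $2\pi$-periodic and equal to the identity on $[-1,1]$.

An error is *negligible* if, for any prescribed $K$, it becomes $O(\lambda^K)$ when the series involved are truncated at a high enough order. We write $A\simeq B$ if $(A-B)X\Omega$ is negligible for all products $X$, in each norm $\|(1+|p_x|)^l\,\cdot\,\|$. Our operators are bounded between these norms by powers of $1/\lambda$. Such relations can therefore be multiplied, and summed over polynomially many sites.

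Taylor's formula gives $e^{-i\theta_x}\simeq u_x(1+\lambda p_x)^{-1/2}$, with the root read as a series. Since $u_y-u_x=\lambda d_e$, the operator $\lambda^{-1}(e^{i(\theta_y-\theta_x)}-1)$ is also a series in the generators. Taylor expansion of $\mathfrak s$ gives the same for $q_e$. Lemma 1 thus extends to products containing $q_e$ and $e^{\pm i\theta_x}$.

By Chebyshev's inequality, the events $|n_x-\nu|>\nu/2$ and $|\theta_y-\theta_x|>1$ have negligible weight. In particular, Eq. (3) may be used without projecting onto $n_x\ge0$. We also obtain

$$[q_e,p_x]\simeq i\beta(\nabla\delta_x)_e,\qquad\operatorname{curl}q\simeq0.\tag{10}$$

The Weyl symbol of $a$ is $e^{-i\theta}\sqrt{n+1/2}$. Expanding it gives, term by term, $\beta H\simeq\text{const}+H_2+\lambda H_3+\dots$, where

$$H_2=\frac g2\sum_xp_x^2+\sum_e\Big[q_e^2+\tfrac14(\nabla p)_e^2\Big],\qquad H_3=\sum_e\frac{p_x+p_y}2\Big[q_e^2-\tfrac14(\nabla p)_e^2\Big].\tag{11}$$

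Let $m$ and $j$ be the derivatives of this series with respect to $p$ and $q$. With $\nabla^*$ the adjoint of $\nabla$, the equations of motion are

$$\mathcal Dp\simeq-\nabla^*j,\qquad\mathcal Dq\simeq\nabla m,\qquad m=(g-\tfrac12\Delta)p+\lambda\mathcal N,\qquad j=2q+\lambda\mathcal N'.\tag{12}$$

Here $\mathcal N$ and $\mathcal N'$ are series of local polynomials with bounded coefficients.

### C. The slow phase

Let the integer $\Lambda$ be a large fixed power of $1/\lambda$, and define

$$r=(1+\Delta/8)^\Lambda\delta_0,\qquad G=\tfrac18\sum_{i<\Lambda}(1+\Delta/8)^i\delta_0,\qquad h=\nabla G .$$

These kernels are supported in $|x|\le\Lambda$. They satisfy $\nabla^*h=\delta_0-r$, $\|r\|_1=1$, and the standard random-walk bounds

$$0\le r\le\frac C{\Lambda+|x|^2},\qquad|h|\le\frac C{1+|x|},\qquad|\nabla h|\le\frac C{(1+|x|)^2}.\tag{13}$$

From now on, making an error negligible may also require a large exponent in $\Lambda$. Truncation orders are chosen after $\Lambda$.

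We write $q(f)=\sum f_eq_e$, and similarly for other fields. Set

$$\vartheta_x=q(h(\cdot-x)),\qquad\Theta_x=\theta_x-\lambda\vartheta_x,\qquad\Theta=\Theta_0 .$$

When all phase differences are small, $\Theta$ is the average $\sum r_x\theta_x$. Conjugation by $e^{\pm i\Theta}$ therefore shifts $p$ by $\pm\beta\lambda r$ up to negligible terms, and

$$e^{\mp i\Theta}He^{\pm i\Theta}-H\simeq\pm\lambda\,m(r)+O(\|r\|_2^2).\tag{14}$$

The next lemma excludes macroscopic superflow. It also shows that $e^{i\Theta}$ can play the role of the condensate phase.

**Lemma 2.** *We have $j(r)\simeq0$ for either bond direction, $m(r)\simeq0$, and $[H,e^{i\Theta}]\simeq0$.*

*Proof.* For a vector with spectral measure $\mu$, let $I=\int\frac{1-e^{-\beta\omega}}{\beta\omega}d\mu$. The Cauchy-Schwarz inequality gives

$$\Big(\int d\mu\Big)^2\le I\int(1+\beta|\omega|)\,d\mu .$$

For $j(r)\Omega$, expand Eq. (4) to second order in Peierls phases proportional to $r$. This gives $I\lesssim\|r\|_2^2$. For $\mathcal Le^{i\Theta}\Omega$, Eq. (3) shows that $\beta I$ is the sum of the expectations of the two operators in Eq. (14). Hence $I\lesssim T\|r\|_2^2$.

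In both cases the last integral is $O(1)$ by Lemma 1. So $j(r)\Omega$ and $m(r)\Omega$ are negligible. The operator $m(r)$ commutes with a product $X$ up to $O(\|r\|_\infty)$, and

$$\|Xm(r)\Omega\|^2\le\|m(r)\Omega\|\,\|X^\dagger Xm(r)\Omega\|.$$

Thus $m(r)\simeq0$, and likewise $j(r)\simeq0$. Equation (14) gives the last assertion. ∎

### D. Static correlations

Let $\phi$ denote any of the fields $p_x$, $q_e$. Let $\kappa_n$ be their cumulants, with the order of the operators preserved. The $\ell^1$ norm of a translation-invariant function is taken with one position fixed.

**Lemma 3.** *We have $\kappa_1=O(\lambda)$. For $n\ge2$, any $K$, and $\Lambda$ large enough,*

$$\kappa_n=\delta_{n2}\,\kappa_B+\lambda\kappa_n'+O(\lambda^K),\qquad\|\kappa_n'\|_1\lesssim1.\tag{15}$$

*Here $\|\kappa_B\|_1\lesssim1$ and $|\kappa_B(x)|\lesssim(1+|x|)^{-2}$. The Fourier transform of $\kappa_B$ is $1-\hat r$ times the thermal covariance of the quadratic theory.*

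*Proof.* Let $F=m(f)$ with $f=\nabla^*f'$, or $F=j(f)$ with $f=\nabla f'$. By Eq. (12), $F$ is the time derivative of $q(f')$ or of $-p(f')$. Write

$$\frac{\omega}{1-e^{-\beta\omega}}=T+\omega\,\mathfrak g(\beta\omega).$$

The function $\mathfrak g$ and all its derivatives are bounded. For any product $X$ of fields, Eqs. (3) and (10) give, up to a negligible error,

$$\langle FX\rangle=\langle\partial_fX+[F^\sharp,X]\rangle,\qquad F^\sharp=\mathfrak g(-\beta\mathcal L)F.\tag{16}$$

Here $\partial_f$ is the derivative along $f$ with respect to $p$ or $q$, respectively.

We first check that $F^\sharp$ is quasi-local. It equals $\int\mathfrak h(t)e^{t\mathcal D}(1-\mathcal D^2)F\,dt$ with $\mathfrak h$ bounded and rapidly decaying. The symbol of the linearized evolution is smooth in $k$, with derivatives growing polynomially in $t$. Iterate Duhamel's formula around this evolution, and bound the remainder by unitarity and Lemma 1. This expresses $F^\sharp$ as a sum, weighted by $f$, of translates of a series whose coefficients decay rapidly in space. Its term of order $\lambda^0$ is linear in the fields.

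The map $\mathcal T=\partial_f+[F^\sharp,\cdot\,]$ is a derivation. So Eq. (16) passes from moments to cumulants:

$$\kappa(F,\phi_2,\dots,\phi_n)=\sum_i\kappa(\phi_2,\dots,\mathcal T\phi_i,\dots,\phi_n).\tag{17}$$

Each $\mathcal T\phi_i$ is a number plus $\lambda$ times a quasi-local series. The number contributes only for $n=2$.

Next we express a field through such an $F$. On sites, $\delta_0-r=\nabla^*h$. On bonds,

$$\delta_0-r=(\nabla\nabla^*+\operatorname{curl}^*\operatorname{curl})G .$$

Combine these with Eqs. (10), (12), (13) and Lemma 2, and invert $g-\Delta/2$ on $\ell^1$. Every field is then $\simeq F$ plus $\lambda$ times an $\ell^1$ combination of translates of $\mathcal N$ or $\mathcal N'$. The kernels have $\ell^1$ norm $O(1)$, and $|f|\lesssim(1+|x|)^{-2}$.

Let $\mathcal C_K$ be the class of sums of a function with $\ell^1$ norm $O(1)$ and a function that is uniformly $O(\lambda^K)$. All cumulants lie in $\mathcal C_0$ by Lemma 1. Suppose they lie in $\mathcal C_K$. A cumulant with one polynomial entry is a sum of products of cumulants, each containing a factor of that entry (the Leonov-Shiryaev formula). So it lies in $\mathcal C_K$ as well. Equation (17) now gives

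$$\kappa_n\in\delta_{n2}\kappa_B+\lambda\,\mathcal C_K\subset\mathcal C_{K+1}.$$

This proves Eq. (15) by induction.

The kernel $\kappa_B$ is $f$ convolved with a rapidly decaying function, which gives its bounds. For the quadratic theory the same calculation is exact at each $k\ne0$, and this identifies its Fourier transform. Finally, Lemma 2 and Eq. (12) give $\kappa_1=O(\lambda)$. ∎

### E. The boson operator

A *packet* is a function $e^{itE_k}f(k)$ with $|t|\le3\lambda^{-2}$, where $f$ is smooth with uniform bounds and vanishes in a fixed neighborhood of $k=0$. In position space a packet is negligible for $|x|>\lambda^{-3}$. For a packet $f$ define

$$B_\sigma(f)=p\Big(\frac f{2s}\Big)+i\sigma\,q\big(\nabla(-\Delta)^{-1}sf\big),\qquad\Xi_\sigma(f)=e^{i\Theta}B_\sigma(f)\,\Omega .$$

The $B_\sigma$ are the normal modes of $H_2$, with thermal covariance $\beta N_\xi$. Substituting them into Eq. (11) gives $H_3=\frac16\int V\,BBB$, with the vertex (7). We write $a^\dagger(f)=\sum_xf_xa_x^\dagger$.

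**Lemma 4.** *For every packet, $T^{-1/2}a^\dagger(f)\Omega=\sum_\sigma\Xi_\sigma(z_\sigma f)+O(\lambda)$.*

*Proof.* By Eq. (10), $\nabla\Theta_x\simeq\lambda\,r*q$ modulo $2\pi$. The mean of $r*q$ vanishes by reflection symmetry, and its variance is $O(\|r\|_2^2)$ by Lemma 3. So it is negligible, as in Lemma 2. For $|x|\le\lambda^{-3}$ we obtain, up to a negligible error,

$$T^{-1/2}a_x^\dagger\Omega=\lambda^{-1}e^{i\Theta}e^{i\lambda\vartheta_x}(1+\lambda p_x+1/\nu)^{1/2}\Omega.\tag{18}$$

Apply Lemma 3, with its own larger $\Lambda$, at an accuracy that compensates all sums over the support of $h$. Since $\|h\|_2\lesssim1$, all moments of $\vartheta_x$ are $O(1)$. We may therefore expand Eq. (18) to any order.

The constant term drops out because $f$ vanishes at $k=0$. The linear term $p/2+i\vartheta$ gives the asserted expression. Every other term is at least one power of $\lambda$ times $\sum_xf_x\vartheta_x^ip_x^l$. It remains to show that such a sum has variance $O(1)$.

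Consider the functions $c$ with

$$\|c\|_\infty+\|\nabla c\|_2+\|\nabla\nabla c\|_1\lesssim1.$$

They are closed under multiplication. A cumulant joining factors at $x$ with factors at $y$ is an $\ell^1$ superposition of convolutions $h'*h''$, evaluated at $x-y$. Here $h'$ and $h''$ are products of translates of $h$ and $\delta_0$, up to reflection. By Eq. (13), $\|h'\|_2+\|\nabla h'\|_1\lesssim1$, and likewise for $h''$. So these cumulants belong to the class.

Hence the covariance $c$ of $\vartheta_x^ip_x^l$ belongs to it too. The variance is at most $\|\Delta c\|_1\int|f|^2/\varepsilon_k\lesssim1$. ∎

## V. Real-time evolution

### A. Hierarchy of correlation functions

Define Wick products recursively by $\phi_I=\sum_{J\subset I}\langle\phi_{I\setminus J}\rangle\,{:}\phi_J{:}$. Let $\zeta$ now be a smooth compactly supported function equal to one on $[-1,1]$, and let $R=\lambda^{-4}$. For an arbitrary unit vector $\Phi$ put

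$$O_n(t)=\zeta\big(\max_i|x_i|/R\big)\,\big(\Phi,\;e^{it\mathcal L}e^{i\Theta}\,{:}\phi_{x_1}\cdots\phi_{x_n}{:}\,\Omega\big).$$

The scalar product of two Wick products is the sum over partitions whose blocks all meet both factors. Lemma 3 and the Schur test bound this Gram matrix by $O(1)$ on the box. By duality, $\|O_n(t)\|_2\lesssim1$ for all $t$.

The value of a linear functional on ${:}\phi_J{:}$ is the first variation of $\kappa(\phi_J)$ when that functional, centered, is added to the state. By Lemma 2, the $O_n$ without their cutoff therefore obey the linearization of

$$\partial_t\kappa(\phi_1,\dots,\phi_n)=\sum_i\kappa(\phi_1,\dots,\mathcal D\phi_i,\dots,\phi_n).$$

Expand the entry $\mathcal D\phi_i$ by the Leonov-Shiryaev formula. Each term is one $O_l$ times static cumulants, all anchored near $x_i$. Its $\ell^2$ norm is bounded by the product of their norms.

By Lemma 3, only two terms exceed $O(\lambda^2)$ besides the linear one. Both come from $H_3$. One contains $O_{n+1}$ and the other contains $\kappa_BO_{n-1}$. Moving the cutoff through the retained terms costs $O(1/R)$, by the decay of $\kappa_B$.

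We pass to the modes $\sqrt{E_k}B_\xi$. They are related to $p$ and the longitudinal part of $q$ by a bounded multiplier with bounded inverse. The hierarchy becomes

$$-i\partial_tO_n=\sum_i\omega_{\xi_i}O_n+Y_n^++Y_n^-+O(\lambda^2),\tag{19}$$

with $Y_1^-=0$ and

$$Y_n^+=\lambda\sum_i\sum_{\sigma',\sigma''}\int dk'\,v(\xi_i,\xi',\xi'')\,O_{n+1}(\dots,\xi',\xi'',\dots),$$

$$|Y_n^-|\lesssim\lambda\sum_{a<b}|O_{n-1}(k_a+k_b,\dots)| .$$

Here $k'+k''=k_i$, and $v(\xi,\xi',\xi'')=\frac\sigma2V(-\xi,\xi',\xi'')\sqrt{E_k/E_{k'}E_{k''}}$ is bounded. The modulus in the bound on $Y^-_n$ includes all field components.

We have dropped the transverse part of $q$ from $Y_n^+$. By Eq. (10), that component of $O_{n+1}$ has norm $O(1/\lambda R)$ where its momentum exceeds $\lambda$. Smaller momenta contribute $O(\lambda^2)$ by the Cauchy-Schwarz inequality.

Since $\Phi$ is arbitrary, the case $n=1$ already gives

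$$e^{it\mathcal L}\Xi_\sigma(f)=\Xi_\sigma(e^{it\sigma E}f)+O(\lambda|t|).\tag{20}$$

This is useful only for $t\ll1/\lambda$. To approach the damping time $1/\lambda^2$ we need information on the resonances.

### B. Phase space for three-phonon processes

Let $\mathfrak d(k',k'')=\min|E_{k'+k''}\pm E_{k'}\pm E_{k''}|$, the minimum being over signs. The two-phonon density of states at resolution $\gamma$ is

$$\rho_\gamma(k)=\gamma^{-1}\big|\{k':\mathfrak d(k',k-k')\le\gamma\}\big| .$$

It is not uniformly bounded, but the following substitute holds.

**Lemma 5.** *For almost every $g$:*

*(i) $\|\rho_\gamma\|_2\le C_\delta\gamma^{-\delta}$ for all $\delta>0$ and $\gamma\le1$.*

*(ii) The regular momenta form an open set of full measure. On its compact subsets $\beta[\Gamma_\xi(t)-\Gamma_k]\to0$ as $t\to\infty$, uniformly in $T\ge T_0$.*

*Proof.* Restrict $g$ to a compact interval in $(0,\infty)$ and fix the signs in $D$. We first show

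$$|\{g:|D|\le\gamma\}|\le\frac{C\gamma}{|k||k'||k''|}.\tag{21}$$

We may assume that $\gamma$ is smaller than a small constant times the denominator. Then the set is empty unless $\pm D=E_a+E_b-E_c$ with $E_c>E_a,E_b$. Since $\partial_g\ln E=1/(\varepsilon+2g)$, the ratio $(E_a+E_b)/E_c$ increases with $g$. Its derivative is comparable to $E_a(E_c-E_a)+E_b(E_c-E_b)$, and hence to $E_aE_b$ where $|D|\le\gamma$. This proves Eq. (21).

Split $\rho_\gamma$ into parts $\rho_{\gamma,b}$ on which $\max(|\nabla_{k'}D|,\gamma)$ is of dyadic size $b$. The level curves of $D$ are semialgebraic of bounded degree in the sines and cosines of $k'$. By Crofton's formula their lengths are bounded. The coarea formula then gives $\rho_{\gamma,b}\le C/b$, a bound that is trivial when $b$ is of size $\gamma$.

The group velocity is bounded and equals $2(\varepsilon_k+g)E_k^{-1}(\sin k^1,\sin k^2)$. Its direction does not depend on $g$. So $|\nabla_{k'}D|\le2b$ implies $|J|\le Cb|k'||k''|$, where

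$$J=\sin k'^1\sin k''^2-\sin k'^2\sin k''^1 .$$

Together with Eq. (21), this gives for small $\delta>0$

$$\int dg\,\|\rho_{\gamma,b}\|_2^2\le Cb^{-\delta}\iint\frac{dk\,dk'}{|k|\,|J|^{1-\delta}(|k'||k''|)^\delta}.\tag{22}$$

To see that the integral converges, put $k'=k/2+y$. Then

$$J=\sin\tfrac{k^2-k^1}2\,\sin(y^1+y^2)+\sin\tfrac{k^1+k^2}2\,\sin(y^1-y^2).$$

Let $\mathfrak m(k)$ be the larger modulus of the two coefficients. It vanishes only at $0$ and $(\pi,\pi)$, and does so linearly.

For $1/2<a<1$ and $|c|\le1$ we have $\int|\sin x+c|^{-a}dx\le C(1-|c|)^{1/2-a}$. Integrating over the second angle gives $\int|J|^{-a}dk'\le C\mathfrak m^{-a}$. Also $\int(|k'||k''|)^{-4/3}dk'\le C|k|^{-2/3}$. Hölder's inequality with exponent $4/(3\delta)$ now bounds the double integral in Eq. (22) by

$$C\int|k|^{-1-\delta/2}\,\mathfrak m^{\delta-1}dk<\infty .$$

Thus the sum of $\gamma^{2\delta}\|\rho_\gamma\|_2^2$ over dyadic $\gamma\le1$ is integrable in $g$. This proves (i).

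For (ii), we have seen that $\partial_gD\ne0$ at resonances with nonzero momenta. Apply Sard's theorem at fixed $k$, and then Fubini's theorem. For almost every $g$, almost every $k$ has no critical resonance. The set $|\nabla E_k|=\sqrt{2g}$ is null by analyticity.

As $k'\to0$, $|\nabla E_{k'}|$ tends to $\sqrt{2g}$. So near a regular $k$, the gradient $\nabla_{k'}D$ stays away from zero wherever $D$ is small. The regular set is therefore open. The factor $\beta V^2N_{\xi'}N_{\xi''}/N_\xi$ is bounded, and equicontinuous in the momenta away from $k'=0$ and $k''=0$. Small discs around these two points contribute at most a constant times their radius. The coarea formula gives the convergence. ∎

Fix such a $g$. We construct a weight that measures how singular a momentum and its possible decay products are. Define

$$(\mathcal Kf)(k)=\sum_{\gamma\ge\lambda^2\ \rm dyadic}\gamma^{-1}\int_{\mathfrak d(k',k-k')\le\gamma}f(k')\,dk',\qquad\rho=\mathcal K1 .$$

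The kernel of $\mathcal K$ is symmetric, so $\|\sqrt{\mathcal Kf}\|_2^2\le\|\rho\|_2\|f\|_2$ for $f\ge0$. The iteration $w\mapsto1+\rho+\sqrt{\mathcal Kw}$, started from zero, is increasing and preserves the bound $\|w\|_2\le3\|1+\rho\|_2$. The same holds for the supremum norm. Its limit is even and satisfies, for every $\delta>0$,

$$w\ge1+\rho,\qquad\mathcal Kw\le w^2,\qquad\|w\|_2\lesssim\lambda^{-\delta},\qquad w\le C\lambda^{-2}.$$

Suppose $w(k)\le M$ with $M$ dyadic. We say that a splitting $k=k'+k''$ has *class* $M'$ if $M'$ is the least dyadic number that bounds $M$, $w(k')$ and $w(k'')$. Markov's inequality gives, for $\gamma\ge\lambda^2$,

$$\big|\{k':\ \mathfrak d(k',k'')\le2\gamma,\ \text{class }M'\}\big|\le C\gamma M^2/M'.\tag{23}$$

### C. Closing the hierarchy

Fix $\lambda^2\le\eta\le1$ and $\delta>0$, and put $\eta_*=\lambda^{2-2\delta}$. Multiply Eq. (19) by $\sqrt\eta\,\zeta(\eta t)$ and take the Fourier transform in time, keeping the same symbols. Norms now include the frequency $\omega$. We obtain

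$$D_nO_n=Y_n^++Y_n^-+O(\eta),\qquad D_n=\omega-\sum_i\omega_{\xi_i},\qquad\|O_n\|\lesssim1.\tag{24}$$

Consider a binary tree whose leaves carry $k_1,\dots,k_n$. Every other node carries the sum of the momenta of its two children. Let $\mathcal R(\gamma,M)$ be the region where

- $|D_n|\le\gamma$,
- $\mathfrak d\le2\gamma$ for every pair of siblings,
- $w\le M$ at every node.

**Lemma 6.** *For every tree and all $\gamma\ge\eta+\eta_*M$,*

$$\|Y_n^\pm\|_{L^2(\mathcal R(\gamma,M))}\lesssim\lambda\sqrt{\gamma M}.$$

*Proof.* For $Y_n^-$ we must bound the measure of the allowed $k_a$ when $k_a+k_b$ and the other leaves are fixed. If $a$ and $b$ are siblings, this measure is at most $C\gamma\rho(k_a+k_b)\le C\gamma M$.

Otherwise one of the two leaves, say $a$, has a sibling subtree that does not contain the other. The momentum $\tilde k$ of that subtree is fixed. The constraint $\mathfrak d(k_a,\tilde k)\le2\gamma$ leaves a set of measure at most $C\gamma\rho(\tilde k)\le C\gamma M$. This proves the bound for $Y_n^-$.

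Let $x_n$ be the best constant in the bound for $Y_n^+$, over all trees and all admissible $\gamma$ and $M$. Trivially $x_n\lesssim1/\lambda$.

Each term of $Y_n^+$ splits one leaf. Decompose its integral according to the class $M'$. Put $\gamma_1=\gamma+\eta_*M'$, and decompose further into the piece $|D_{n+1}|\le\gamma'=\gamma_1$ and the shells $\gamma'/2<|D_{n+1}|\le\gamma'=2^i\gamma_1$. Since $D_{n+1}-D_n$ is bounded, the number of nonempty pieces is at most a power of $\ln\nu$.

On each piece the new pair has $\mathfrak d\le|D_{n+1}-D_n|\le2\gamma'$. So the piece lies in the region $\mathcal R(\gamma',M')$ of the enlarged tree, and this region is admissible. By Eq. (23) and the Cauchy-Schwarz inequality, the piece contributes at most

$$C\lambda\sqrt{\gamma'M^2/M'}\;\|O_{n+1}\|_{\rm piece}.$$

For $\gamma'=\gamma_1$ we use $\|O_{n+1}\|\lesssim1$. The contribution is $O(\lambda\sqrt{\gamma M})$, because $\eta_*M\le\gamma$.

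On a shell, Eq. (24) gives

$$\|O_{n+1}\|_{\rm piece}\lesssim\frac{(1+x_{n+1})\lambda\sqrt{\gamma'M'}+\eta}{\gamma'} .$$

The contribution is then $O\big((1+x_{n+1})\lambda^2M+\lambda\sqrt{\eta M}\big)$.

Dividing by $\lambda\sqrt{\gamma M}$ and using $\lambda\sqrt{M/\gamma}\le\lambda^\delta$, we find

$$x_n\lesssim1+\lambda^\delta x_{n+1}.$$

After $\lceil1/\delta\rceil$ iterations the trivial bound gives $x_n\lesssim1$. Only finitely many levels are used, so all constants are under control. ∎

### D. The golden rule

**Proposition 7.** *Let $f$ be smooth and vanish near $k=0$. For every $\delta>0$ and $1\le t\le\lambda^{-2}$,*

$$\big\|e^{it\mathcal L}\Xi_\sigma(e^{-it\sigma E}f)-\Xi_\sigma(f)\big\|=\Big[\frac{2t}\nu\int|f|^2\beta N_\xi\,\Gamma_\xi(t)\Big]^{1/2}+O\big(\lambda^{-\delta}(\lambda+\lambda^2t)\big).\tag{25}$$

*The bracket is $O(\lambda^{2-\delta}t)$.*

*Proof.* Put $\eta=1/t$, $\tilde f=f/\sqrt E$ and $o_2(s)=e^{-i(\omega_{\xi'}+\omega_{\xi''})s}O_2(s)$. By Eq. (19), the scalar product of $\Phi$ with the vector on the left is

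$$i\lambda\int_0^tds\int\tilde f\,v\,e^{iDs}o_2(s)+O(\lambda^2t).$$

We show that $o_2(s)$ may be replaced by $o_2(0)$. Write the difference as the integral of $\partial_so_2$. In the frequency representation the error is a constant times

$$\lambda\eta^{-1/2}\int\tilde f\,v\,Q\,Y,\qquad Q=\iint_{0<s'<s<t}e^{iD_2s'+iDs}\,ds'ds,$$

where $Y=Y_2^++Y_2^-+O(\lambda^2)$.

Decompose by the dyadic size $M$ of $w(k)$, by the class $M'$, and by the dyadic size $\gamma$ of $\eta+|D|+|D_2|$. Up to sign, $Q$ is a second divided difference of $e^{itx}$. Hence

$$|Q|\le\frac C\gamma\Big[\frac1{\eta+|D|}+\frac1{\eta+|D_2|}+\frac1{\eta+|D+D_2|}\Big].$$

By Eq. (23), on each piece and at fixed $k$,

$$\int|Q|^2dk'\,d\omega\le\frac{CM^2}{M'\gamma\eta}.$$

On each piece we also have $\|Y\|\lesssim\sqrt{\eta_*\gamma M'}$. For $\gamma\ge\eta_*M'$ this follows from Lemma 6. For $\gamma<\eta_*M'$ it follows from Eq. (24), which gives $\|Y\|\lesssim\gamma$.

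Each piece therefore contributes $O(\lambda\sqrt{\eta_*}\,t\,\|w\tilde f\|_2)$. For $\gamma\ge1$ we use $\|Y\|\lesssim\lambda$ instead, and the sum over $\gamma$ converges. The total error is $O(\lambda^{2-2\delta}t)$, uniformly in $\Phi$.

Up to this error, the vector is $e^{i\Theta}$ times a quadratic Wick polynomial applied to $\Omega$. Its kernel, apart from the spatial cutoff, is

$$\Psi=i\lambda\tilde f\,v\int_0^te^{iDs}ds .$$

Lemma 5 gives $\|\Psi\|_2^2\lesssim\lambda^{2-\delta}t$.

The cutoff changes $\Psi$ by $O(\lambda^3t)$. Indeed, smoothly removing discs of radius $\lambda^2$ around $k'=0$ and $k''=0$ costs $O(\lambda^3t)$. The rest has $H^1$ norm $O(\lambda t^2)$, so its tail beyond $R$ is $O(\lambda t^2/R)$.

By Lemma 3, the squared norm of the Wick polynomial equals the sum of the two Gaussian pairings up to $O(\lambda^{3-\delta}t)$. Since $\beta\lambda^2=1/\nu$, these pairings give the bracket in Eq. (25). Use $\lambda^{3/2}t^{1/2}\le\lambda+\lambda^2t$ and rename $\delta$. ∎

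## VI. Excitation Spectra

### A. Weight and width of the lines

Let $\chi(k)$ be real and smooth, and let it vanish near $k=0$. Put $\gamma_0=\frac12\min_{\operatorname{supp}\chi}E_k$. The weight within a distance $\gamma$ of the branch $\sigma$ is

$$W_\sigma(\gamma)=\frac1{L^2}\sum_k\chi(k)^2\,A\big(k,[\sigma E_k-\gamma,\sigma E_k+\gamma]\big).$$

**Theorem.** *For almost every $g>0$, every $\delta>0$ and $\sigma=\pm$, the following hold as $\nu\to\infty$, uniformly in $T$ and $L$ satisfying Eq. (2).*

*(a) For $\lambda^2\le\gamma\le\gamma_0$,*

$$\Big|W_\sigma(\gamma)-\int\chi^2Z_k^\sigma\,dk\Big|\le C\lambda^{-\delta}\Big(\lambda+\frac{\lambda^2}\gamma\Big).\tag{26}$$

*(b) If $\chi$ is supported on regular momenta, then uniformly for $\lambda^{2-\delta}\le\gamma\le\lambda^\delta$,*

$$W_\sigma(\gamma_0)-W_\sigma(\gamma)=\frac2{\pi\nu\gamma}\int\chi^2Z_k^\sigma\,\Gamma_k\,dk+o\Big(\frac{\lambda^2}\gamma\Big).\tag{27}$$

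*Proof.* Let $P$ be the quasi-momentum operator and $\mathcal M=\mathcal L-\sigma E_P$. Choose a smooth $0\le\psi\le1$ that equals one on $[-\gamma_0,\gamma_0]$ and vanishes outside $(-2\gamma_0,2\gamma_0)$. Put $f=\chi\sqrt{T/N_\xi}$, which is smooth uniformly in $T\ge T_0$.

Let $\mu$ be the spectral measure of $\mathcal M$ in the vector $\psi(\mathcal M)T^{-1/2}a^\dagger(f)\Omega$. By the remark after Eq. (5), for $|x|\le\gamma_0$,

$$\frac1{L^2}\sum_k\chi^2A(k,\sigma E_k+dx)=\sigma\,[1+O(|x|)]\,\mu(dx).\tag{28}$$

Let $f_t=e^{-it\sigma E}f$ with $|t|\le\lambda^{-2}$. Write $\psi(\mathcal M)$ as a time integral with a rapidly decaying kernel, and apply Lemma 4 and Eq. (20). The opposite branch is removed because $\psi(\pm2E_k)=0$. Thus

$$\psi(\mathcal M)T^{-1/2}a^\dagger(f_t)\Omega=\Xi_\sigma(z_\sigma f_t)+O(\lambda).$$

At $t=0$, Lemma 3 gives $\mu(\mathbb R)=\int\chi^2|Z^\sigma_k|+O(\lambda)$.

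Next, $e^{it\mathcal M}a^\dagger(f)\Omega=e^{it\mathcal L}a^\dagger(f_t)\Omega$. Proposition 7 therefore gives, for any $\delta'>0$ and $1\le t\le\lambda^{-2}$,

$$\Big[\int|e^{itx}-1|^2d\mu\Big]^{1/2}=\Big[\frac{2t}\nu\int\chi^2|Z_k^\sigma|\,\Gamma_\xi(t)\Big]^{1/2}+O\big(\lambda^{-\delta'}(\lambda+\lambda^2t)\big).\tag{29}$$

For $t\le1$ the left side is $O(\lambda)$ by Eq. (20). Averaging its square over $0\le t\le1/\gamma$ gives

$$\mu(|x|>\gamma)\lesssim\lambda^{2-2\delta'}/\gamma .$$

Integration of this tail gives $\int|x|\,d\mu\lesssim\lambda^{2-2\delta'}$, which bounds the correction in Eq. (28). This proves (a).

For (b), take $\delta'<\delta/4$. Consider any sequence of admissible parameters, and pass to a subsequence on which the bounded quantity $\beta\int\chi^2|Z^\sigma_k|\Gamma_k$ has a limit $\bar\Gamma$. Let $\tilde\mu$ be $\gamma/\lambda^2$ times the symmetrized image of $\mu$ under $x\mapsto x/\gamma$. Equation (29) at $t=|y|/\gamma$ and Lemma 5(ii) give, for every real $y$,

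$$\int(1-\cos yx)\,\tilde\mu(dx)\to\bar\Gamma|y| .$$

The compound Poisson laws with Lévy measures $\tilde\mu$ thus converge to a Cauchy law, degenerate if $\bar\Gamma=0$. Convergence of infinitely divisible laws implies weak convergence of their Lévy measures away from the origin [18]. The limiting Lévy measure is $\bar\Gamma\,dx/\pi x^2$, so $\tilde\mu(|x|>1)\to2\bar\Gamma/\pi$.

Both $\mu(|x|>\gamma_0)$ and the correction in Eq. (28) are $o(\lambda^2/\gamma)$. This proves (b). ∎

The peaks also exist at the exceptional values of $g$. Using Eq. (20) in place of Proposition 7 gives Eq. (26) for every $g$, with $\lambda^2/\gamma^2$ in place of $\lambda^2/\gamma$.

### B. Dependence on temperature

A Lorentzian of half-width $\Gamma_k/\nu$ has the fraction $2\Gamma_k/\pi\nu\gamma$ of its weight beyond a distance $\gamma\gg\Gamma_k/\nu$. Equation (27) says that the exact lines obey this law down to $\gamma=\lambda^{2-\delta}$. At high temperature $N_\xi\sim T/E_k$, so the coefficient becomes linear in $T$.

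For $g<12$, the threshold found in Ref. [7], the coefficient does not vanish identically. Along the zone diagonal,

$$E_k^2=2g|k|^2+(1-g/12)|k|^4+\dots$$

So for small $k$ near the diagonal, the Beliaev detuning is negative at $k'=k/2$ and changes sign at a transverse distance of order $|k|^2$. There Eq. (7) gives $V^2\approx\frac94\sqrt{2g}\,|k||k'||k''|>0$. Hence $\Gamma_k>0$ on an open set, and the order $\lambda^2/\gamma$ in Eq. (26) is attained.

The proof also shows what the peaks measure. The argument for Eq. (18) gives $\langle a_xa_0^\dagger\rangle=\nu[1+O(\lambda)]$ for $|x|$ up to any fixed power of $\nu$. The lines are produced by this local coherence. They remain at full weight although the same correlation function tends to zero at larger distances.

## VII. Conclusions

We have proved that the two-dimensional Bose-Hubbard model at large filling has narrow coherence peaks at positive temperature, in the thermodynamic limit and with zero condensate fraction. This establishes, for the exact Hamiltonian in that regime, the two-dimensional effect proposed in Ref. [3], and makes it quantitative. The remnant carries asymptotically the whole Bogoliubov weight, including that of the negative-frequency branch usually attributed to a condensate. Its width is at most $(T/\nu)^{1-\delta}$, and the weight of its wings is fixed by the Landau-Beliaev rate. Neither the sharpness of the lines, nor their weights, nor the presence of both branches therefore certifies long-range order.

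The theorem has limits. It concerns smooth momentum averages at large filling, so it does not cover the low filling plotted in Ref. [3], and we have not examined the three-dimensional lattice. It also leaves open the shape of the line within $(T/\nu)^{1-\delta}$ of its center, where we expect a Lorentzian.

## References

1. P. T. Ernst et al., Nature Phys. **6**, 56 (2010).
2. Y. Kato, Q. Zhou, N. Kawashima and N. Trivedi, Nature Phys. **4**, 617 (2008).
3. T. A. Zaleski and T. K. Kopeć, arXiv:1510.04447.
4. P. C. Hohenberg, Phys. Rev. **158**, 383 (1967); J. Fröhlich and C. Pfister, Commun. Math. Phys. **81**, 277 (1981); P. Stachura, W. Pusz and J. Wojtkiewicz, arXiv:1908.09188.
5. A. Joshi and P. Majumdar, arXiv:1712.04433.
6. V. N. Popov, *Functional Integrals in Quantum Field Theory and Statistical Physics* (Reidel, 1983); C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003).
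7. S. Tsuchiya and A. Griffin, arXiv:cond-mat/0311321 and arXiv:cond-mat/0506016.
8. M.-C. Chung and A. B. Bhattacherjee, arXiv:0809.3632.
9. J. Dereziński and L. Pettinari, arXiv:2602.07701.
10. F. Haberberger and L. Junge, arXiv:2604.10270.
11. J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).
12. P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.
13. B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).
14. J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 545 (1981).
15. J. Lukkarinen and M. Marcozzi, arXiv:1503.05851; J. Lukkarinen, M. Marcozzi and A. Nota, arXiv:1601.08163; J. Lukkarinen and S. Pirnes, arXiv:2610.31374.
16. J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993); L. Erdős and H.-T. Yau, Commun. Pure Appl. Math. **53**, 667 (2000).
17. M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993).
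18. K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999), Theorem 8.7.
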